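\documentclass[reqno]{amsart}
\usepackage{amssymb,bbm,mathtools}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\BV}{\operatorname{BV}}
\newcommand{\sm}[1]{\big(\begin{smallmatrix}#1\end{smallmatrix}\big)}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{{\mathcal{#1}}}
\newcommand{\ms}[1]{{\mathscr{#1}}}
\newcommand{\id}{\mathbbm 1}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\la}{\lambda}
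\newcommand{\ol}{{\overline{\lambda}}}
\newcommand{\ka}{\kappa}
\newcommand{\mx}{{\rm max}}
\newcommand{\mn}{{\rm min}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\begin{document}
\title[Fourier expansions in the general case]{Fourier expansions for first-order systems with distributional coefficients: the general case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be a constant, invertible, skew-hermitian $n\times n$-matrix and let $q$ and $w$ be, respectively, a hermitian and a non-negative matrix of distributions of order $0$.
We prove a Fourier expansion theorem for every self-adjoint relation associated with $Ju'+qu=wf$, with no further hypothesis.
In particular, unique continuation may fail at a dense set of points.
Apart from compactly supported eigenfunctions, an $n\times n$ spectral measure always suffices.
We also prove the conjecture of Redolfi and Weikard that their Weyl-Titchmarsh matrix is always a Nevanlinna function.
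Examples showing that the expansion theorem is sharp are given in the appendix.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the expansion of functions in terms of solutions of the system
\begin{equation}\label{de}
Ju'+(q-\la w)u=wf
\end{equation}
on a real interval $(a,b)$.
The $n\times n$-matrix $J$ is constant, invertible, and skew-hermitian.
The matrices $q$ and $w$ consist of distributions of order $0$, the former being hermitian and the latter non-negative.
We show that these assumptions alone guarantee a Fourier expansion.

The difficulty comes from the atoms of $q$ and $w$, across which a solution may have no continuation or many.
Let $Z$ be the set of points where this happens for some real $\la$.
Ghatasheh and Weikard \cite{GW} obtained an expansion theorem when $Z$ is empty.
The most general result known to us is Theorem~5.1 of Redolfi and Weikard \cite{RW}, which needs three additional hypotheses:
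\begin{enumerate}
\item[(H1)] $Z$ is contained in a finite set $\{x_1,\dots,x_N\}$.
\item[(H2)] The non-real $\la$ for which continuation fails at some other point form a closed discrete subset of $\bb C$.
\item[(H3)] A certain matrix $\Omega(\la)$, which depends on the square integrable solutions and on the boundary conditions, vanishes.
\end{enumerate}
Their spectral measure comes from a Weyl-Titchmarsh matrix $\bb M$ with $n(N+1)$ rows.
They verified (H3) in several cases, among them regular problems, $n=1$, and real systems with $n=2$.
In Section~4 of \cite{RW} they conjectured that $\Omega$ always vanishes and that $\bb M$ is always a Nevanlinna function.

We prove both conjectures and show that their theorem holds as stated without (H2) and (H3).
Without (H1) no spectral matrix of finite size can describe the whole problem, since eigenvalues may have infinite multiplicity.
Our main result, Theorem~\ref{t:main}, shows that compactly supported eigenfunctions are the only obstruction.
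They do not depend on the boundary conditions, and their orthogonal complement is diagonalized by an $n\times n$-matrix $\Phi(x,t)$ of solutions and an $n\times n$ measure $\tau$.
Outside a countable set $E\subset\bb R$, the kernel $\Phi$ is meromorphic in $t$ and $\tau$ is the spectral measure of a Weyl-Titchmarsh function.
On $E$ the atoms of $\tau$ are read off from the eigenfunctions instead.
This exception cannot be avoided in general, but $E$ is empty whenever $Z$ lies in a compact subinterval.
Thus, even under (H1), the size $n(N+1)$ is reduced to the optimal size $n$.

Equations with measure coefficients go back at least to Krein \cite{Krein}; see Eckhardt and Teschl \cite{ET} for the Sturm-Liouville case and \cite{GW} for the history.
For \eqref{de} without unique continuation, the minimal and maximal relations were studied by Campbell, Nguyen, and Weikard \cite{CNW}, deficiency indices and Green's functions by Redolfi and Weikard \cite{RWG}, and Weyl's alternative by Bhardwaj and Weikard \cite{BW}.
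For locally integrable coefficients, Mogilevskii investigated spectral functions of minimal size \cite{M1} and uniform convergence of the expansion \cite{M2}.
Unlike \cite{GW} and \cite{RW}, we do not integrate Green's function along a contour.
We obtain generalized eigenfunctions by the classical Hilbert-Schmidt method (see Berezanskii \cite{Ber} or Poerschke, Stolz, and Weidmann \cite{PSW}) and identify their spectral measure afterwards.
The matrices $\ms U$ and $\bb P$ used below are taken from \cite{RW}.
Solutions with prescribed jumps, which we use to define the $M$-function, appear in Section~4.2 of that paper under hypothesis (H3).

The paper is organized as follows.
Section~\ref{S:pre} fixes notation and collects basic facts.
In Section~\ref{S:sol} we construct the kernel $\Phi$.
Section~\ref{S:M} treats generalized eigenfunctions and $M$-functions and contains the proof of the conjectures.
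The expansion theorems are stated and proved in Section~\ref{S:FE}, and the appendix contains three examples.

\section{Preliminaries}\label{S:pre}
We identify distributions of order $0$ with measures that are finite on compact subsets of $(a,b)$.
The following is our only standing assumption.

\begin{hyp}\label{hyp}
The $n\times n$-matrix $J$ is constant, invertible, and skew-hermitian.
The $n\times n$-matrices $q$ and $w$ are measures on $(a,b)$ with $q=q^*$ and $w\geq0$.
\end{hyp}

Let $\<f,g\>=\int f^*wg$.
We use this notation whenever the integral exists, also for matrix-valued $f$ and $g$.
The functions with $\|f\|^2=\<f,f\><\infty$ form the space $\mc L^2(w)$.
Their classes $[f]$ modulo functions with $wf=0$ form the separable Hilbert space $\mc H=L^2(w)$.
We omit the brackets when no confusion can arise.

A function $u$ is \emph{balanced} if it is locally of bounded variation and equals the mean of its one-sided limits $u^\pm$.
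For such $u$ we define the measure
$$L_\la u=Ju'+(q-\la w)u.$$
Its atoms are
\begin{equation}\label{jump}
(L_\la u)(\{x\})=B_+(x,\la)u^+(x)-B_-(x,\la)u^-(x),
\end{equation}
where $B_\pm(x,\la)=J\pm\frac12(q-\la w)(\{x\})$.
One checks directly that
\begin{equation}\label{Bid}
B_+(x,\ol)^*=-B_-(x,\la),\quad B_++B_-=2J,\quad B_+J^{-1}B_-=B_-J^{-1}B_+.
\end{equation}
Integration by parts for balanced functions (see Section~2.1 of \cite{GW}) gives Lagrange's identity
\begin{equation}\label{lag}
(v^*Ju)^-(d)-(v^*Ju)^+(c)=\int_{(c,d)}\big(v^*L_\la u-(L_\ol v)^*u\big).
\end{equation}

Let $\Lambda_x$ be the set of $\la$ for which $B_+(x,\la)$ or $B_-(x,\la)$ is singular.
It is symmetric about $\bb R$, it is finite or equal to $\bb C$, and it is empty unless $x$ is an atom of $q$ or $w$.
Put
$$\Xi_\la=\{x:\la\in\Lambda_x\}\quad\text{and}\quad Z=\bigcup_{t\in\bb R}\Xi_t.$$
We need the following existence and uniqueness result (\cite{GW}, Theorem~2.2 and Remark~2.4).
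On an open interval disjoint from $\Xi_\la$, and for any measure $\nu$, the equation $L_\la u=\nu$ has exactly one balanced solution with a given value at a given point.
If an endpoint of the interval lies in $(a,b)$ and $\nu$ is finite near it, solutions have bounded variation up to that endpoint, and their limit there may be prescribed instead.

We write $\BV(G)$ for the Banach space of balanced functions on an interval $G$ with finite norm $\sup|u|+\Var u$.

\begin{lem}\label{L:mero}
No $\Xi_\la$ has an accumulation point in $(a,b)$.
Suppose $G$ is an open interval with compact closure in $(a,b)$, that $\Lambda_x\neq\bb C$ for $x\in G$, and that $\xi\in G$ is not an atom of $q$ or $w$.
Then the matrix solution of $L_\la U=0$ with $U(\xi,\la)=\id$ is a meromorphic function of $\la\in\bb C$ with values in $\BV(G)$.
Its poles lie in $\bigcup_{x\in G}\Lambda_x$.
\end{lem}

\begin{proof}
Let $R>0$ and $|\la|<R$.
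Any relatively compact interval can be cut at finitely many points so that each remaining open interval has measure at most $1/4$ with respect to $\|J^{-1}\|(|q|+R|w|)$.
On such an interval the matrices $B_\pm$ are invertible, which proves the first claim.
Moreover, the operator sending $u$ to the balanced antiderivative of $J^{-1}(\la w-q)u$ that vanishes at a chosen endpoint has norm at most $1/2$ in $\BV$.
By the Neumann series, the solution with a given limit at that endpoint is analytic in $|\la|<R$.
We include $\xi$ among the cuts.
Across the other cuts $U$ is continued by $B_+^{-1}B_-$ or its inverse, and these are rational in $\la$.
\end{proof}

An interval $I=(c,d)$ is \emph{admissible} if $a<c<d<b$ and neither $c$ nor $d$ is an atom of $q$ or $w$.
For $u\in\BV(I)$ we denote the limits at the endpoints by $u(c)$ and $u(d)$.
We fix admissible intervals $I_1\subset I_2\subset\cdots$ with union $(a,b)$.
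A family $u(\cdot,\la)$ is called \emph{meromorphic} if it is meromorphic on $\bb C$ with values in $\BV(I)$ for each admissible $I$.
Its poles form a countable set, which need not be discrete.

Let $\mc S_\la$ and $\mc S_\la(I)$ be the spaces of balanced solutions of $L_\la u=0$ on $(a,b)$ and on $I$, respectively.
For admissible $I$ the space $\mc S_\la(I)$ is finite-dimensional by Lemma~\ref{L:mero}.
The space
$$\mc L_0=\{u\in\mc S_\la: wu=0\}$$
does not depend on $\la$.
To pass from local to global solutions we use a standard Mittag-Leffler argument.

\begin{lem}\label{L:ML}
For each $k$ let $A_k$ be a non-empty finite-dimensional affine space of functions on $I_k$, and assume $A_{k+1}|_{I_k}\subset A_k$.
Then for each $k$ there is an $m\geq k$ such that every element of $A_m$ agrees on $I_k$ with a function $u$ on $(a,b)$ satisfying $u|_{I_l}\in A_l$ for all $l$.
\end{lem}

\begin{proof}
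The affine spaces $A_m|_{I_k}$ decrease with $m$, so they are eventually equal to a non-empty space $A_k'$.
Restriction maps $A'_{k+1}$ onto $A'_k$.
Hence any element of $A_k'$ can be extended step by step.
\end{proof}

Let $\mc T_\mx$ be the set of pairs $(u,f)$ in $\mc L^2(w)$ with $u$ balanced and $L_0u=wf$.
Let $\mc T_\mn$ be the subset where $u$ has compact support.
The corresponding relations in $\mc H$ are $T_\mx$ and $T_\mn$, and $T_\mn^*=T_\mx$ by \cite{CNW}.
Throughout, $T$ denotes a self-adjoint restriction of $T_\mx$.
We put $R_\la=(T-\la)^{-1}$ for $\la$ in the resolvent set $\varrho(T)$, and
$$\mc T=\{(u,f)\in\mc T_\mx:([u],[f])\in T\}.$$
Then $\mc T_\mn\subset\mc T$.
With $\mc H_0=\overline{\dom T}$ and $\mc H_\infty=\{f:(0,f)\in T\}$ we have $\mc H=\mc H_0\oplus\mc H_\infty$ and $T=T_0\oplus(\{0\}\times\mc H_\infty)$, where $T_0$ is a self-adjoint operator in $\mc H_0$ (see Appendix~B of \cite{GW}).

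\section{Constructing the kernel}\label{S:sol}
Nothing in this section depends on $T$.

\subsection{A solvability criterion}
Criteria of the following kind, for right-hand sides $wf$, underlie the identity $T_\mn^*=T_\mx$ in \cite{GW} and \cite{CNW}.
We need arbitrary measures.

\begin{lem}\label{L:F}
Let $t$ be real, $I=(c,d)$ admissible, and $\nu$ a finite $\bb C^n$-valued measure on $I$.
If $\int\phi^*\nu=0$ for all $\phi\in\mc S_t(I)$, then there is a balanced function $v$ that vanishes outside $I$ and satisfies $L_tv=\nu$ on $(a,b)$.
\end{lem}

\begin{proof}
Let $y_1<\dots<y_p$ be the points of $\Xi_t\cap I$, and put $y_0=c$ and $y_{p+1}=d$.
Choose a balanced function $v_0$ that vanishes outside $[c,d]$ and solves $L_tv_0=\nu$ on each $(y_i,y_{i+1})$.
Then $\nu-L_tv_0=\sum_{i=0}^{p+1}\sigma_i\delta_{y_i}$.
Let $\mc Y$ be the space of balanced functions $h$ that vanish outside $[c,d]$ and solve $L_th=0$ on each $(y_i,y_{i+1})$.
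Define $D:\mc Y\to\bb C^{n(p+2)}$ by $Dh=((L_th)(\{y_i\}))_i$.
If $\sigma=Dh$, then $v=v_0+h$ solves $L_tv=\nu$ on $(a,b)$, and \eqref{jump} gives $v^+(c)=v^-(d)=0$.
So it suffices to show that $\alpha^*\sigma=0$ whenever $\alpha\perp\ran D$.

For $h\in\mc Y$ supported in $[y_i,y_{i+1}]$ the equation $\alpha^*Dh=0$ reads, by \eqref{Bid},
$$(B_-(y_i,t)\alpha_i)^*h^+(y_i)=(B_+(y_{i+1},t)\alpha_{i+1})^*h^-(y_{i+1}).$$
On $(y_i,y_{i+1})$ let $\phi$ be the solution of $L_t\phi=0$ with $J\phi^+(y_i)=B_-(y_i,t)\alpha_i$.
By \eqref{lag} the left-hand side above equals $(J\phi^-(y_{i+1}))^*h^-(y_{i+1})$.
Since $h^-(y_{i+1})$ is arbitrary, $J\phi^-(y_{i+1})=B_+(y_{i+1},t)\alpha_{i+1}$.
Now \eqref{jump} and \eqref{Bid} show that the balanced function formed by these pieces lies in $\mc S_t(I)$ and that $\phi(y_i)=\alpha_i$ for $0\leq i\leq p+1$.
Hence
$$\alpha^*\sigma=\int_I\phi^*\nu-\int_{[c,d]}\phi^*L_tv_0.$$
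The first integral vanishes by assumption.
The second vanishes by \eqref{lag}, since the atoms at $c$ and $d$ cancel the boundary terms.
\end{proof}

\subsection{Reduced functions and probes}\label{S:red}
Fix a set $X$ without accumulation points in $(a,b)$ that contains every $x$ with $\Lambda_x=\bb C$.
Such sets exist by Lemma~\ref{L:mero}.
The set $\tilde\Lambda=\bigcup_{x\notin X}\Lambda_x$ is countable.
In the $j$-th component of $(a,b)\setminus X$ choose a point $\xi_j$ that is not an atom of $q$ or $w$.
Let $U_j(\cdot,\la)$ be the matrix solution on that component with $U_j(\xi_j,\la)=\id$, extended to a balanced function that vanishes outside the closure of the component.
Each $U_j$ is a meromorphic family with poles in $\tilde\Lambda$.

Let $\mc V$ be the space of all sequences $\eta=(\eta_j)$ in $\bb C^n$.
For $\eta\in\mc V$ and a function $u$ on $(a,b)$ put
$$\ms U(x,\la)\eta=\sum_jU_j(x,\la)\eta_j\quad\text{and}\quad\tilde u=(u(\xi_j))_j.$$
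The sum is locally finite.
A \emph{row} is a linear functional on $\mc V$ that depends on only finitely many entries.
The space $\mc V'$ of rows has countable dimension, and $\mc V$ is its algebraic dual.
Let $\la\notin\tilde\Lambda$.
Every $u\in\mc S_\la$ equals $\ms U(\cdot,\la)\tilde u$.
Conversely, $\ms U(\cdot,\la)\eta$ is in $\mc S_\la$ exactly when the atoms \eqref{jump} vanish at all points of $X$.
We write this condition as $\bb B(\la)\eta=0$, where $\bb B$ consists of countably many rows with meromorphic entries.

Fix $\la_0\notin\tilde\Lambda$.
The space $N_0=\{\tilde u:u\in\mc L_0\}$ is defined by the equations $\bb B(\la_0)\eta=0$ and $\<f,\ms U(\cdot,\la_0)\eta\>=0$ for compactly supported $f\in\mc H$.
These are all given by rows, so $N_0$ is the common kernel of its annihilator $\mc P\subset\mc V'$.
Choose a complement $\mc Q$ of $\mc P$ in $\mc V'$ and let $N_1$ be the common kernel of $\mc Q$.
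If $X$ is finite we arrange that $N_1=N_0^\perp$.
Then $\mc V$ is the direct sum of $N_0$ and $N_1$.
The projection $\bb P$ onto $N_1$ along $N_0$ is the transpose of the projection onto $\mc P$ along $\mc Q$, so each entry of $\bb P\eta$ is given by a row.

Call $u$ \emph{reduced} if $\tilde u\in N_1$.
For any $u$, the function
$$u^\natural=u-\ms U(\cdot,\la_0)(\id-\bb P)\tilde u$$
is the unique reduced function in $u+\mc L_0$.

A \emph{probe} is a finitely supported $\bb C^n$-valued measure $\nu$ such that $\int\nu^*u=0$ for all $u\in\mc L_0$.
We use the same word for the functional $u\mapsto\int\nu^*u$.
Examples are $u\mapsto p(\tilde u)$ for $p\in\mc P$, and $u\mapsto z^*u^\natural(x)$ for $x\in(a,b)$ and $z\in\bb C^n$.

\begin{lem}\label{L:probe}
Every probe has the form $\nu=L_0v+wh$, where $v$ is balanced, $h\in\mc L^2(w)$, and both have compact support.
If $L_0u=wf$ with $f$ locally in $\mc L^2(w)$, then
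\begin{equation}\label{probe}
\int\nu^*u=\<v,f\>+\<h,u\>.
\end{equation}
\end{lem}

\begin{proof}
Let $A_k=\{\phi\in\mc S_0(I_k):w\phi=0\}$.
Choose $k$ so that $I_k$ contains the support of $\nu$, and choose $m$ according to Lemma~\ref{L:ML}.
Then $\nu$ annihilates $A_m$.
So $\phi\mapsto\int\phi^*\nu$ is a functional on the finite-dimensional space $\mc S_0(I_m)/A_m$, which is a subspace of $\chi_{I_m}\mc H$.
It is therefore of the form $\<\phi,h\>$ with $h$ vanishing outside $I_m$.
Now apply Lemma~\ref{L:F} to $\nu-wh$.
Equation \eqref{probe} follows from \eqref{lag}.
\end{proof}

\subsection{Compactly supported solutions}
For real $t$ let $\mc C_t$ be the space of compactly supported elements of $\mc S_t$.
By \eqref{lag},
\begin{equation}\label{orth}
\<v,u\>=0\quad\text{if $v\in\mc C_t$, $u\in\mc S_\la$, and $\la\neq t$.}
\end{equation}
Since $\mc H$ is separable, $\mc C_t\subset\mc L_0$ for all but countably many $t$.
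Each $\mc C_t$ has countable dimension.
The Gram-Schmidt process therefore yields a countable orthonormal family of reduced solutions
$$e_\ka\in\mc C_{t_\ka}+\mc L_0,\quad \ka\in K_c,$$
such that, for each $t$, those with $t_\ka=t$ span $\mc C_t$ algebraically modulo $\mc L_0$.
Let $\mc H_c\subset\mc H$ be the closed span of all $e_\ka$.
Note that $(e_\ka,t_\ka e_\ka)\in T_\mn$.
We also define
$$\mc E_t=\{u\in\mc S_t:\text{$u$ is reduced and $\<v,u\>=0$ for all $v\in\mc C_t$}\}.$$

Let $\Pi_+$ and $\Pi_-$ be the spectral projections of the hermitian matrix $\iu J$ for its positive and negative eigenvalues.
For an admissible interval $I=(c,d)$ put
$$\beta_Iu=\Pi_+u(c)+\Pi_-u(d).$$

\begin{lem}\label{L:dim}
Let $t$ be real.
If $u\in\mc S_t$ and $\beta_Iu=0$, then $u(c)=u(d)=0$.
Moreover, $\dim\mc E_t\leq n$, and $u\mapsto\|\chi_{I_k}u\|$ is a norm on $\mc E_t$ for large $k$.
\end{lem}

\begin{proof}
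If $\beta_Iu=0$, then $u(c)\in\ran\Pi_-$ and $u(d)\in\ran\Pi_+$.
By \eqref{lag} the form $\iu J$ has the same value at these two vectors, so both vanish.

Let $F$ be a finite-dimensional subspace of $\mc E_t$.
The null spaces in $F$ of the seminorms $\|\chi_{I_k}u\|$ decrease to $F\cap\mc L_0=\{0\}$, so they are trivial for large $k$.
Fix such a $k$.
If $u\in F$ and $\beta_{I_k}u=0$, then $\chi_{I_k}u\in\mc C_t$.
Hence $\|\chi_{I_k}u\|^2=\<\chi_{I_k}u,u\>=0$ and $u=0$.
Thus $\beta_{I_k}:F\to\bb C^n$ is injective.
\end{proof}

\subsection{The kernel}
\begin{thm}\label{t:kernel}
There are a countable set $E\subset\bb R$, a column $\Gamma$ of $n$ probes, and a meromorphic family $\Psi$ of $n\times n$-matrices such that the following holds for every $t\in\bb R\setminus E$.
\begin{enumerate}
\item $t$ is not a pole of $\Psi$, and the columns of $\Psi(\cdot,t)$ lie in $\mc E_t$.
\item $u=\Psi(\cdot,t)\Gamma u$ for all $u\in\mc E_t$.
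\item $\Gamma$ vanishes on $\mc C_t$.
\end{enumerate}
If $Z$ is contained in a compact subset of $(a,b)$, one may take $E=\emptyset$.
\end{thm}

\begin{proof}
It suffices to find $r\leq n$ probes and $r$ columns, since we may add zero probes and zero columns.

\emph{The general case.}
Let $\mc M$ be the field of meromorphic functions on $\bb C$.
Consider the $\mc M$-vector space of finitely supported rows with entries in $\mc M$.
Let $\mc N$ be the subspace spanned by $\mc Q$ and the rows of $\bb B$.
The quotient by $\mc N$ is spanned by $\mc P$, so it has a countable basis consisting of elements $p_i\in\mc P$.
Each scalar coordinate functional $\epsilon_m$ on $\mc V$ can be written as
\begin{equation}\label{rows}
\epsilon_m=\sum_i\alpha_{mi}p_i+\rho_m.
\end{equation}
Here the sum is finite, $\alpha_{mi}\in\mc M$, and $\rho_m$ is a finite $\mc M$-linear combination of rows of $\bb B$ and elements of $\mc Q$.
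Applying a row to the column $\alpha_i=(\alpha_{mi})_m$ gives the $i$-th coordinate of that row in the quotient.
Therefore $\alpha_i$ is annihilated by $\bb B$ and $\mc Q$, and $p_l\alpha_i=\delta_{li}$.

Let $E_0$ consist of $\tilde\Lambda$ and the poles of the countably many coefficients in the identities \eqref{rows}.
For $\la\notin E_0$ all these identities may be evaluated at $\la$.
It follows that the functions $\Psi_i(\cdot,\la)=\ms U(\cdot,\la)\alpha_i(\la)$ are linearly independent reduced solutions.
It also follows that every reduced $u\in\mc S_\la$ equals $\sum_i\Psi_i(\cdot,\la)p_i(\tilde u)$.
Put
$$E=(E_0\cap\bb R)\cup\{t_\ka:\ka\in K_c\}.$$
For real $t\notin E$ we have $\mc C_t\subset\mc L_0$, so $\mc E_t$ consists of all reduced solutions.
By Lemma~\ref{L:dim} the number $r$ of indices $i$ is at most $n$.
Thus $\Psi=(\Psi_1,\dots,\Psi_r)$ and $\Gamma u=(p_i(\tilde u))_i$ have the required properties.

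\emph{The case when $Z$ lies in an admissible interval $I=(c,d)$.}
Let $Q$ be a matrix of full row rank $r'$ with kernel $\beta_I\mc L_0$, and consider the probes $\Gamma'=Q\beta_I$.
Fix any real $t$.
Since $\Xi_t\subset I$, each element of $\mc S_t(I)$ extends uniquely to an element of $\mc S_t$.
By Lemma~\ref{L:dim} the kernel of $\beta_I$ on $\mc S_t$ is therefore the finite-dimensional space $\mc C_t$.
In particular $\Gamma'$ vanishes on $\mc C_t$.
We claim that $\Gamma':\mc E_t\to\bb C^{r'}$ is bijective.

If $u\in\mc E_t$ and $\Gamma'u=0$, then $u\in\mc C_t+\mc L_0$.
Since $u$ is orthogonal to $\mc C_t$ and reduced, $u=0$.
For surjectivity let $\mc W=\{(u(c),u(d)):u\in\mc S_t\}\subset\bb C^{2n}$.
Suppose that $\phi(d)^*J\zeta_1-\phi(c)^*J\zeta_0=0$ for all $\phi\in\mc S_t$.
Let $h$ be the affine function on $I$ with $h(c)=\zeta_0$ and $h(d)=\zeta_1$.
By \eqref{lag}, Lemma~\ref{L:F} applies to $\nu=L_th$ on $I$.
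It yields a solution $h-v$ with boundary values $(\zeta_0,\zeta_1)$.
Thus $\mc W$ contains its annihilator with respect to a non-degenerate form on $\bb C^{2n}$, and so $\dim\mc W\geq n$.
Lemma~\ref{L:dim} now gives $\beta_I\mc S_t=\bb C^n$.
Finally, every element of $\mc S_t$ can be moved into $\mc E_t$ by subtracting an element of $\mc C_t+\mc L_0$, and this does not change its image under $\Gamma'$.
The claim follows.

Taking $t\notin E$ we see that $r'=r$ and that the meromorphic matrix $\Gamma'\Psi$ is invertible at $t$.
Put $\Psi'=\Psi(\Gamma'\Psi)^{-1}$.
For all but countably many $\la$ the columns of $\Psi'(\cdot,\la)$ are reduced elements of $\mc S_\la$, and $\Gamma'\Psi'(\cdot,\la)=\id$.

Let $t$ again be any real number.
Outside $I$ the family $\Psi'$ is obtained from its values at $c$ and $d$ by fundamental matrices which, by Lemma~\ref{L:mero}, have no pole at $t$.
So there is a least $m\geq0$ such that $(\la-t)^m\Psi'(\cdot,\la)$ is analytic at $t$ on every admissible interval.
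Let $\Theta$ be its value at $t$.
Passing to the limit $\la\to t$ and using \eqref{orth}, we see that the columns of $\Theta$ lie in $\mc E_t$.
If $m\geq1$, then $\Gamma'\Theta=0$ and hence $\Theta=0$, contrary to the minimality of $m$.
Thus $m=0$ and $\Gamma'\Psi'(\cdot,t)=\id$.
So $\Psi'$ and $\Gamma'$ satisfy (1)--(3) for every real $t$.
\end{proof}

We now define the kernel $\Phi$.
Choose $E$, $\Gamma$, and $\Psi$ as in the theorem, with $E=\emptyset$ if $Z$ is relatively compact.
For $t\notin E$ put $\Phi(\cdot,t)=\Psi(\cdot,t)$.
Let $\theta_1,\theta_2,\dots$ be the points of $E$.
For each $i$ take an admissible $I$ such that $\|\chi_Iu\|$ is a norm on $\mc E_{\theta_i}$, and a basis of $\mc E_{\theta_i}$ that is orthogonal for this norm and whose elements have length $2^i$.
The columns of $\Phi(\cdot,\theta_i)$ are these basis elements, followed by as many zero columns as are needed to reach $n$.
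Then $\Phi(x,t)$ and $\<\Phi(\cdot,t),f\>$ are Borel functions of $t$ for every $x$ and every compactly supported $f\in\mc H$.

\section{The \texorpdfstring{$M$}{M}-function}\label{S:M}
Fix $T$.
For $\la\in\varrho(T)$ and $f\in\mc H$ there is exactly one reduced representative $\mc R_\la f$ of $R_\la f$ that satisfies $L_\la\mc R_\la f=wf$.

The $e_\ka$ are eigenvectors of $T_0$, so $\mc H_0\ominus\mc H_c$ reduces $T_0$.
Decompose this space into cyclic subspaces $\mc H^\ka$, $\ka\in K_1$.
For $\ka\in K_c$ let $\mc H^\ka$ be the span of $e_\ka$, and let $K$ be the disjoint union of $K_1$ and $K_c$.
The spectral theorem provides finite measures $\mu_\ka$ on $\bb R$ and partial isometries $V_\ka$ from $\mc H$ onto $L^2(\mu_\ka)$, with initial spaces $\mc H^\ka$, such that
\begin{equation}\label{spec}
(u,f)\in T\quad\text{if and only if}\quad u\in\mc H_0\text{ and }V_\ka f=tV_\ka u\text{ for all }\ka\in K.
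\end{equation}
In particular, $V_\ka R_\la f=V_\ka f/(t-\la)$.
For $\ka\in K_c$ we take $\mu_\ka=\delta_{t_\ka}$ and $V_\ka f=\<e_\ka,f\>$.

\subsection{Generalized eigenfunctions}
Let $x\in(a,b)$ and $z\in\bb C^n$.
Write the probe $u\mapsto z^*u^\natural(x)$ as $L_0v+wh$.
Then \eqref{probe} gives
\begin{equation}\label{G}
z^*(\mc R_\iu f)(x)=\<G_{x,z},f\>,\quad\text{where } G_{x,z}=v+R_{-\iu}(h-\iu v).
\end{equation}
Each function $\mc R_\iu f$ is bounded on any admissible interval $I$.
By the uniform boundedness principle there is a constant $C_I$ with
\begin{equation}\label{Gb}
\|G_{x,z}\|\leq C_I|z|\quad\text{for $x\in I$}.
\end{equation}

\begin{lem}\label{L:eig}
There are reduced solutions $\phi_\ka(\cdot,t)\in\mc S_t$, with $\phi_\ka(x,\cdot)$ Borel for each $x$, such that for every compactly supported $f\in\mc H$
\begin{equation}\label{Vphi}
(V_\ka f)(t)=\<\phi_\ka(\cdot,t),f\>\quad\text{for $\mu_\ka$-almost every $t$}.
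\end{equation}
If $\ka\in K_c$, then $\phi_\ka(\cdot,t_\ka)=e_\ka$.
If $\ka\in K_1$, then $\phi_\ka(\cdot,t)\in\mc E_t$ for $\mu_\ka$-almost every $t$.
If $\nu=L_0v+wh$ is a probe, then $\mu_\ka$-almost everywhere
\begin{equation}\label{phinu}
\int\phi_\ka(\cdot,t)^*\nu=(V_\ka h)(t)+t(V_\ka v)(t).
\end{equation}
\end{lem}

\begin{proof}
Let $(f_m)$ be an orthonormal basis of $\mc H$.
By \eqref{G} and \eqref{Gb},
$$\sum_m\|\chi_IR_\iu f_m\|^2\leq\int_I\sum_m|\mc R_\iu f_m|^2\tr w\leq nC_I^2\,(\tr w)(I).$$
So $\chi_IR_\iu$ and its adjoint $R_{-\iu}\chi_I$ are Hilbert-Schmidt operators.
Fix $\ka$ and $k$, and let $(h_m)$ be an orthonormal basis of $\chi_{I_k}\mc H$.
Then
$$\int\sum_m|(V_\ka h_m)(t)|^2\frac{\mu_\ka(t)}{1+t^2}=\sum_m\|V_\ka R_{-\iu}h_m\|^2<\infty.$$
Hence $\psi_k(t)=\sum_m\overline{(V_\ka h_m)(t)}\,h_m$ converges in $\mc H$ for almost every $t$.
For each $f\in\chi_{I_k}\mc H$ we have $(V_\ka f)(t)=\<\psi_k(t),f\>$ almost everywhere, first for finite sums of the $h_m$ and then by approximation.
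Testing with the $h_m$ shows that $\chi_{I_k}\psi_{k+1}(t)=\psi_k(t)$ almost everywhere.

Consider the pairs $(v,f)\in\mc T_\mn$ for which $v$ and $f$ vanish outside $I_k$.
For each of them \eqref{spec} gives
\begin{equation}\label{weak}
\<\psi_k(t),f-tv\>=0
\end{equation}
almost everywhere.
By separability there is a single Borel null set outside of which the $\psi_k(t)$ are defined and compatible, and \eqref{weak} holds for all $k$ and all such pairs.
Fix $t$ outside this set.
If $g\in\chi_{I_k}\mc H$ is orthogonal to $\mc S_t(I_k)$, then Lemma~\ref{L:F} provides such a pair with $f-tv=g$.
Hence $\psi_k(t)\perp g$.
Since $\mc S_t(I_k)$ is finite-dimensional, the affine space $A_k$ of those elements of $\mc S_t(I_k)$ that represent $\psi_k(t)$ is not empty.
Lemma~\ref{L:ML} yields an element of $\mc S_t$ that represents $\psi_k(t)$ on $I_k$ for every $k$.
Let $\phi_\ka(\cdot,t)$ be its reduced version, and put $\phi_\ka(\cdot,t)=0$ on the null set.

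This proves \eqref{Vphi}, and the right-hand side of \eqref{Vphi} is Borel in $t$.
By \eqref{probe},
$$\int\phi_\ka(\cdot,t)^*\nu=\<\phi_\ka(\cdot,t),h+tv\>.$$
This gives \eqref{phinu}.
Applied to the probes $u\mapsto z^*u^\natural(x)$, it also shows that $\phi_\ka(x,\cdot)$ is Borel.
The claim for $\ka\in K_c$ follows from \eqref{Vphi}.
If $\ka\in K_1$, then $V_\ka$ annihilates each of the countably many $e_{\ka'}$, whose classes have compactly supported representatives.
So for almost every $t$ the solution $\phi_\ka(\cdot,t)$ is orthogonal to all $e_{\ka'}$, and hence to $\mc C_t$.
\end{proof}

\begin{lem}\label{L:pt}
For $x\in I$ we have
\begin{equation}\label{phib}
\sum_{\ka\in K}\int|\phi_\ka(x,t)|^2\frac{\mu_\ka(t)}{1+t^2}\leq nC_I^2.
\end{equation}
If $[u]\in\dom T_0$, then its reduced representative with $L_0u=wT_0[u]$ is
\begin{equation}\label{pt}
u(x)=\sum_{\ka\in K}\int\phi_\ka(x,t)(V_\ka u)(t)\mu_\ka(t).
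\end{equation}
The convergence is absolute, and it is uniform for $x$ in compact sets.
\end{lem}

\begin{proof}
By \eqref{G} and \eqref{phinu},
$$V_\ka G_{x,z}=\frac{V_\ka h+tV_\ka v}{t+\iu}=\frac{\phi_\ka(x,t)^*z}{t+\iu}.$$
Thus \eqref{Gb} implies \eqref{phib}.
Next, $u=\mc R_\iu f$ with $f=(T_0-\iu)[u]\in\mc H_0$.
Hence $z^*u(x)=\sum_\ka\int\overline{V_\ka G_{x,z}}\,(t-\iu)(V_\ka u)\mu_\ka$, which is \eqref{pt}.
Since $\sum_\ka\int(1+t^2)|V_\ka u|^2\mu_\ka<\infty$, the Cauchy-Schwarz inequality and \eqref{phib} bound the tails of \eqref{pt} uniformly for $x\in I$.
\end{proof}

\subsection{The Nevanlinna property}
In this subsection $\Gamma$ is any column of $m$ probes.
Write $\Gamma u=\int\nu^*u$ with an $n\times m$ measure $\nu$, and apply Lemma~\ref{L:probe} to each column to obtain $\nu=L_0v+wh$.
For $\la\in\varrho(T)$ put
\begin{equation}\label{s}
s(\cdot,\la)=v+\mc R_\la(h+\la v)\quad\text{and}\quad M(\la)=\Gamma s(\cdot,\la).
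\end{equation}
Then $L_\la s=\nu$, and the columns of $s$ lie in $\mc L^2(w)$.
Since $v$ has compact support, $s$ satisfies the boundary conditions of $T$, that is,
$$(u^*Js)^-(b)=(u^*Js)^+(a)\quad\text{for all $(u,f)\in\mc T$.}$$
These properties determine the columns of $s$ modulo $\mc L_0$.
Indeed, by \eqref{lag} the difference $y$ of two candidates satisfies $([y],\la[y])\in T^*=T$, so that $[y]=0$.
Therefore $M$ depends only on $T$ and $\Gamma$.
We call it their \emph{$M$-function}.

Recall that a Nevanlinna function is analytic on $\bb C\setminus\bb R$ and satisfies $M(\ol)^*=M(\la)$ and $\Im M(\la)/\Im\la\geq0$.
Its spectral measure is the unique non-negative measure $\tau_M$ such that $\Im M(\la)/\Im\la-\int|t-\la|^{-2}\tau_M(t)$ is constant.

\begin{thm}\label{t:nev}
$M$ is analytic on $\varrho(T)$ and is a Nevanlinna function.
Its spectral measure is
\begin{equation}\label{tauM}
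\tau_M=\sum_{\ka\in K}(\Gamma\phi_\ka)(\Gamma\phi_\ka)^*\mu_\ka,
\end{equation}
where $\Gamma\phi_\ka$ stands for the function $t\mapsto\Gamma\phi_\ka(\cdot,t)$.
\end{thm}

\begin{proof}
Applying \eqref{probe} to the second term of $s$ gives
$$M(\la)=A+\la\<v,v\>+\<h+\ol v,R_\la(h+\la v)\>,$$
where $A=\int(L_0v)^*v+\<h,v\>+\<v,h\>$.
This matrix is hermitian by \eqref{lag}.
So $M$ is analytic, and $M(\ol)^*=M(\la)$ because $R_\ol=R_\la^*$.

Fix $z\in\bb C^m$ and $\ka\in K$.
Put $\hat v=V_\ka(vz)$, $\hat h=V_\ka(hz)$, and $p=\hat h+t\hat v$.
By \eqref{phinu} we have $p=(\Gamma\phi_\ka)^*z$.
Also
$$\la|\hat v|^2+\frac{\overline{(\hat h+\ol\hat v)}\,(\hat h+\la\hat v)}{t-\la}=\frac{|p|^2}{t-\la}-2\Re(\overline p\hat v)+t|\hat v|^2.$$
Take imaginary parts, integrate against $\mu_\ka$, and sum over $\ka$.
With $P_\infty$ the orthogonal projection onto $\mc H_\infty$, the result is
$$\frac{\Im z^*M(\la)z}{\Im\la}=\|P_\infty vz\|^2+\sum_{\ka\in K}\int\frac{|(\Gamma\phi_\ka)^*z|^2}{|t-\la|^2}\mu_\ka.$$
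This proves the remaining claims.
\end{proof}

\subsection{The matrix of Redolfi and Weikard}\label{S:RW}
Assume (H1) and take $X=\{x_1,\dots,x_N\}\supset Z$, in increasing order, with $x_0=a$ and $x_{N+1}=b$.
Then $\tilde\Lambda\cap\bb R=\emptyset$, $\mc V=\bb C^{n(N+1)}$, and $\bb P$ is the orthogonal projection onto $N_0^\perp$.
We recall the definitions of \cite{RW} for $\la\in\varrho(T)\setminus\tilde\Lambda$.

For $\eta=(\eta_0,\dots,\eta_N)$ and $1\leq j\leq N$ let
$$(\bb B_+\eta)_j=B_+(x_j,\la)U_j^+(x_j,\la)\eta_j,\qquad(\bb B_-\eta)_j=B_-(x_j,\la)U_{j-1}^-(x_j,\la)\eta_{j-1}.$$
Then $\bb B=\bb B_+-\bb B_-$, and we put $\tilde{\bb B}=\bb B_++\bb B_-$.
Let $P_-$ be the orthogonal projection onto the space of $\zeta\in\bb C^n$ for which $U_0(\cdot,\la)\zeta$ is square integrable near $a$.
Define $P_+$ in the same way with $U_N$ and $b$.
By Theorem~4.4 of \cite{RWG}, $T$ is the restriction of $T_\mx$ by boundary conditions $(g^*Ju)^-(b)=(g^*Ju)^+(a)$, where $g$ has finitely many columns, all in the domain of $\mc T_\mx$.
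Put
\begin{align*}
\ms Q_-\eta&=(\id-P_-)\eta_0,& \ms A_-\eta&=-(g^*JU_0(\cdot,\la)P_-\eta_0)^+(a),\\
\ms Q_+\eta&=(\id-P_+)\eta_N,& \ms A_+\eta&=(g^*JU_N(\cdot,\la)P_+\eta_N)^-(b),
\end{align*}
and
$$\bb F(\la)=\begin{pmatrix}\bb B\\ \ms Q_-\\ \ms Q_+\\ \ms A_++\ms A_-\\ \id-\bb P\end{pmatrix},\qquad
\bb H(\la)=\frac12\begin{pmatrix}\tilde{\bb B}\\ \ms Q_-\\ -\ms Q_+\\ \ms A_--\ms A_+\\ 0\end{pmatrix}.$$
If $\bb F(\la)\eta=0$, then $u=\ms U(\cdot,\la)\eta$ is reduced and $(u,\la u)\in\mc T$, so $\eta=0$.
Hence $\bb F(\la)$ has a left inverse $\bb F(\la)^\dag$.
With $\mc J=\diag(J,\dots,J)$, the matrices studied in \cite{RW} are
\begin{align*}
\bb M(\la)&=\bb P\bb F(\la)^\dag\bb H(\la)\mc J^{-1}\bb P,\\
\Omega(\la)&=\bb H(\la)\mc J^{-1}\bb P\bb F(\ol)^*+\bb F(\la)\bb P\mc J^{-1}\bb H(\ol)^*.
\end{align*}

\begin{thm}\label{t:conj}
Assume (H1), and let $M$ be the $M$-function of $T$ and the probes $u\mapsto\bb P\tilde u$.
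Then $\bb M(\la)=M(\la)$ and $\Omega(\la)=0$ for all $\la\in\varrho(T)\setminus\tilde\Lambda$.
In particular, $\bb M$ always extends to a Nevanlinna function.
\end{thm}

\begin{proof}
Let $z\in\mc V$ and $u=(s(\cdot,\la)z)^\natural$.
Then
$$L_\la u=\sum_j(\bb Pz)_j\delta_{\xi_j}\quad\text{and}\quad\tilde u=M(\la)z.$$
Put $y=\tilde u$ and $\zeta=\frac12\mc J^{-1}\bb Pz$.
By \eqref{jump}, $u$ jumps by $2\zeta_j$ at $\xi_j$.
Since $u$ is balanced, it equals $U_j(\cdot,\la)(y_j-\zeta_j)$ on $(x_j,\xi_j)$ and $U_j(\cdot,\la)(y_j+\zeta_j)$ on $(\xi_j,x_{j+1})$.
The function $u$ solves the homogeneous equation at the points $x_j$, is square integrable, satisfies the boundary conditions, and is reduced.
These four facts give, in turn,
\begin{gather*}
\bb B_+(y-\zeta)=\bb B_-(y+\zeta),\qquad \ms Q_-(y-\zeta)=0=\ms Q_+(y+\zeta),\\
\ms A_+(y+\zeta)+\ms A_-(y-\zeta)=0,\qquad(\id-\bb P)y=0.
\end{gather*}
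Together they say that $\bb F(\la)y=2\bb H(\la)\zeta$.
Thus
$$\bb F(\la)M(\la)=\bb H(\la)\mc J^{-1}\bb P,$$
and so $\bb M=\bb PM=M$.
Using the same identity at $\ol$, together with $\mc J^*=-\mc J$ and Theorem~\ref{t:nev}, we obtain
\[\Omega(\la)=\bb F(\la)\big(M(\la)-M(\ol)^*\big)\bb F(\ol)^*=0.\qedhere\]
\end{proof}

\section{The Fourier expansion}\label{S:FE}
Let $e_\ka$, $t_\ka$, $E$, $\Gamma$, and $\Phi$ be as in Section~\ref{S:sol}.
Recall that they are constructed from $J$, $q$, and $w$ alone.
The columns of the $n\times n$-matrix $\Phi(\cdot,t)$ solve $Ju'+qu=twu$ on all of $(a,b)$.
Outside the countable set $E$ the kernel $\Phi$ agrees with a meromorphic family, and $E$ is empty if $Z$ lies in a compact subinterval.

\begin{thm}\label{t:main}
Assume only Hypothesis~\ref{hyp}.
Let $T$ be any self-adjoint restriction of $T_\mx$, and let $M$ be the $n\times n$ $M$-function of $T$ and $\Gamma$.
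There is a non-negative $n\times n$ measure $\tau$, finite on $E$ and equal to the spectral measure of $M$ on $\bb R\setminus E$, with the following properties.
Let $\hat{\mc H}=L^2(\tau)\oplus\ell^2(K_c)$, and let $\hat T$ be the operator of multiplication by $t$ on the first summand and by $(t_\ka)$ on the second.
\begin{enumerate}
\item The map
$$\ms Ff=\Big(t\mapsto\int\Phi(\cdot,t)^*wf,\ \big(\<e_\ka,f\>\big)_{\ka\in K_c}\Big),$$
defined for compactly supported $f$, extends to a bounded operator from $L^2(w)$ to $\hat{\mc H}$ with kernel $\mc H_\infty$.
\item With $\ms G=\ms F^*$, the operator $\ms F\ms G$ is the identity on $\hat{\mc H}$ and $\ms G\ms F$ is the orthogonal projection onto $\mc H_0$.
Thus $\ms F$ maps $\mc H_0$ unitarily onto $\hat{\mc H}$.
\item $(u,f)\in T$ if and only if $u\in\mc H_0$, $\ms Fu\in\dom\hat T$, and $\ms Ff=\hat T\ms Fu$.
\item If $(\hat u,y)\in\dom\hat T$, then
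$$u(x)=\int\Phi(x,\cdot)\tau\hat u+\sum_{\ka\in K_c}y_\ka e_\ka(x)$$
converges absolutely, and uniformly on compact subsets of $(a,b)$.
The function $u$ is a balanced representative of $\ms G(\hat u,y)$ and satisfies $Ju'+qu=w\,\ms G\hat T(\hat u,y)$.
\end{enumerate}
\end{thm}

The proof also gives the atoms of $\tau$ on $E$.
We have $\tau(\{\theta\})=\sum\gamma\gamma^*$, where $\gamma$ runs through the coordinate vectors, relative to $\Phi(\cdot,\theta)$, of an orthonormal basis of the eigenvectors of $T_0$ at $\theta$ that are orthogonal to $\mc H_c$.

\begin{cor}
The part of $T_0$ in $\mc H_0\ominus\mc H_c$ has spectral multiplicity at most $n$.
In particular, the continuous part of $T_0$ has multiplicity at most $n$, and in each eigenspace the closure of the compactly supported eigenfunctions has codimension at most $n$.
\end{cor}

Under (H1) one may instead keep the kernel and the measure of \cite{RW}.

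\begin{thm}\label{t:RW}
Assume Hypothesis~\ref{hyp} and (H1), and let $\tau$ be the spectral measure of $\bb M$.
Then statements (1)--(4) of Theorem~\ref{t:main} hold with $\Phi$ replaced by $\ms U$, with $\hat{\mc H}=L^2(\tau)$, and with all terms involving the $e_\ka$ omitted.
In particular, Theorem~5.1 of \cite{RW} is true without (H2) and (H3).
\end{thm}

Both theorems follow from the next lemma.

\begin{lem}\label{L:W}
Let $K'\subset K$.
Let $Y(\cdot,t)$ be balanced $n\times m$-matrices such that $Y(x,t)$ and $\<Y(\cdot,t),f\>$ are Borel in $t$ for all $x$ and all compactly supported $f\in\mc H$.
Suppose that $\gamma_\ka:\bb R\to\bb C^m$, $\ka\in K'$, are Borel functions with
$$\phi_\ka(\cdot,t)=Y(\cdot,t)\gamma_\ka(t)\quad\text{for $\mu_\ka$-almost every $t$,}$$
and that $\tau=\sum_{\ka\in K'}\gamma_\ka\gamma_\ka^*\mu_\ka$ is finite on bounded sets.
Then $W\hat u=(\gamma_\ka^*\hat u)_{\ka\in K'}$ defines a unitary map from $L^2(\tau)$ onto $\bigoplus_{\ka\in K'}L^2(\mu_\ka)$ that intertwines the operators of multiplication by $t$.
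For compactly supported $f$ the function $\hat f(t)=\<Y(\cdot,t),f\>$ is in $L^2(\tau)$, and $W\hat f=(V_\ka f)_{\ka\in K'}$.
Moreover,
\begin{equation}\label{Ytau}
Y(x,\cdot)\tau\hat u=\sum_{\ka\in K'}\phi_\ka(x,\cdot)(W\hat u)_\ka\,\mu_\ka.
\end{equation}
\end{lem}

\begin{proof}
For every Borel function $\hat u$ we have $\int\hat u^*\tau\hat u=\sum_\ka\int|\gamma_\ka^*\hat u|^2\mu_\ka$.
So $W$ is an isometry, and its range is closed.
By \eqref{Vphi}, $\gamma_\ka^*\hat f=V_\ka f$.
Hence $\hat f\in L^2(\tau)$ and $W\hat f=(V_\ka f)_\ka$.
These elements are dense in the direct sum, because $(V_\ka)_{\ka\in K'}$ is bounded and onto and the compactly supported $f$ are dense in $\mc H$.
Thus $W$ is onto.
The remaining claims are immediate from the definitions of $W$ and $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\ka\in K_1$.
By Lemma~\ref{L:eig} we may assume that $\phi_\ka(\cdot,t)\in\mc E_t$ for all $t$.
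For $t\notin E$ put $\gamma_\ka(t)=\Gamma\phi_\ka(\cdot,t)$.
For $t\in E$ let $\gamma_\ka(t)$ be the coordinate vector of $\phi_\ka(\cdot,t)$ in the chosen basis of $\mc E_t$, filled up with zeros.
By Theorem~\ref{t:kernel}(2), $\phi_\ka(\cdot,t)=\Phi(\cdot,t)\gamma_\ka(t)$ for all $t$.
Define
$$\tau=\sum_{\ka\in K_1}\gamma_\ka\gamma_\ka^*\mu_\ka.$$
If $\ka\in K_c$ and $t_\ka\notin E$, then $\Gamma e_\ka=0$ by Theorem~\ref{t:kernel}(3).
Hence \eqref{tauM} shows that $\tau=\tau_M$ on $\bb R\setminus E$.

Next let $\theta=\theta_i\in E$, and consider those $\ka\in K_1$ with $m_\ka=\mu_\ka(\{\theta\})>0$.
By \eqref{Vphi}, the function $m_\ka\phi_\ka(\cdot,\theta)$ represents $V_\ka^*\chi_{\{\theta\}}$.
So the functions $m_\ka^{1/2}\phi_\ka(\cdot,\theta)$ form an orthonormal basis of the eigenspace of $T_0$ at $\theta$ in $\mc H_0\ominus\mc H_c$.
They lie in $\mc E_\theta$, so there are at most $n$ of them.
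The normalization of $\Phi(\cdot,\theta_i)$ gives $4^im_\ka|\gamma_\ka(\theta)|^2\leq1$.
Therefore $\tr\tau(\{\theta_i\})\leq n4^{-i}$, and $\tau$ is finite on $E$.

Now apply Lemma~\ref{L:W} with $K'=K_1$ and $Y=\Phi$.
Identify $\ell^2(K_c)$ with $\bigoplus_{\ka\in K_c}L^2(\mu_\ka)$ and put $V=(V_\ka)_{\ka\in K}$.
For compactly supported $f$ we obtain
$$\ms Ff=(W\oplus\id)^{-1}Vf.$$
The operator $V$ is a surjective partial isometry with initial space $\mc H_0$, and $W\oplus\id$ is unitary.
This proves (1) and (2).
Statement (3) is \eqref{spec}.
Statement (4) follows from (3), \eqref{Ytau}, and Lemma~\ref{L:pt}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:RW}]
Use the notation of Section~\ref{S:RW} and put $\gamma_\ka(t)=(\phi_\ka(\xi_j,t))_j$.
Since $\tilde\Lambda$ contains no real point, $\phi_\ka(\cdot,t)=\ms U(\cdot,t)\gamma_\ka(t)$ for all real $t$.
Since $\phi_\ka(\cdot,t)$ is reduced, $\gamma_\ka=\bb P\gamma_\ka$.
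By Theorems~\ref{t:nev} and~\ref{t:conj}, the spectral measure of $\bb M$ is therefore $\sum_{\ka\in K}\gamma_\ka\gamma_\ka^*\mu_\ka$.
Lemma~\ref{L:W} with $K'=K$ and $Y=\ms U$ gives $\ms F=W^{-1}V$, and we conclude as in the previous proof.
\end{proof}

\appendix
\section{Sharpness of the expansion theorem}
In all three examples $(a,b)=\bb R$.
In the last two, $J=\sm{0&-1\\1&0}$.

\begin{example}[The size $n$ cannot be lowered]
Let $J$ be arbitrary, $q=0$, and $w=\id\,dx$.
Diagonalizing $J$ shows that $T_\mx$ is the orthogonal sum of $n$ non-zero real multiples of $-\iu\,d/dx$.
It is self-adjoint, its spectrum is continuous and has multiplicity $n$, and $\mc H_c=\{0\}$.
\end{example}

\begin{example}[The functions $e_\ka$ cannot be omitted]
Let $w=\id\,dx$ and $q=\sm{0&2\\2&0}\sum_{k\in\bb Z}\delta_k$.
At each integer $k$ the atom \eqref{jump} vanishes exactly when $u_1^+(k)=u_2^-(k)=0$.
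Suppose $\cos t=0$.
Then the balanced function that equals $(\sin t(x-k),\cos t(x-k))^\top$ on $(k,k+1)$ and vanishes outside $[k,k+1]$ lies in $\mc C_t$.
Self-adjoint restrictions exist because the coefficients are real, and each of them has $t$ as an eigenvalue of infinite multiplicity.
So none is equivalent to multiplication by the variable in a space $L^2(\tau)$ with $\tau$ of finite size.
\end{example}

\begin{example}[The set $E$ cannot always be empty]
Let $(t_k)_{k\in\bb Z}$ enumerate the rational numbers without repetition.
With $\varepsilon_k=(-1)^k$, put
$$w=\sum_{k\in\bb Z}\begin{pmatrix}2&0\\0&0\end{pmatrix}\delta_k\quad\text{and}\quad q=2\sum_{k\in\bb Z}\begin{pmatrix}t_k-\varepsilon_k&0\\0&\varepsilon_k\end{pmatrix}\delta_k.$$
Then $\det B_\pm(k,\la)=\varepsilon_k(t_k-\la)$, so $\Xi_{t_k}=\{k\}$ and all other sets $\Xi_\la$ are empty.
Let $\omega$ be the balanced function equal to $(-\varepsilon_k,1)^\top$ on $(k,k+1)$.
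Then $\omega(k)=(0,1)^\top$, and \eqref{jump} shows that $\omega\in\mc L_0$.

The matrices $B_\pm(k,t_k)$ have rank one, their ranges differ, and their kernels are spanned by $\omega^\pm(k)$.
Hence $\mc S_{t_k}$ is spanned by $\omega$ and the balanced function $u_k$ that vanishes to the left of $k$ and equals $\omega$ to the right of $k$.
In particular, $\mc C_t=\{0\}$ for all $t$.
The measure $wu_k$ is non-zero and concentrated at $k$, so the $u_k$ form an orthogonal basis of $\mc H$.
Since $T_\mx$ is closed, the self-adjoint operator $T$ with $Tu_k=t_ku_k$ is a restriction of $T_\mx$.

Any given probe annihilates $u_k$ for large $|k|$, because $u_k$ then agrees with $0$ or with $\omega$ on the support of the probe.
By \eqref{tauM}, the $M$-function of $T$ and any finite column of probes has a finitely supported spectral measure.
But $\tau$ must have an atom at every rational number.
So $\tau$ is not the spectral measure of any such $M$-function.

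Nor can the kernel be chosen continuous.
Suppose that $\phi(\cdot,t)\in\mc S_t$ for all real $t$ and that $\phi(x,\cdot)$ is continuous for each $x$.
For $j\in\bb Z$ the first component of $\phi(j,t_k)$ vanishes whenever $k\neq j$.
By density it vanishes for all $t$.
Thus $w\phi(\cdot,t)=0$ for all $t$, and every continuous kernel consisting of solutions gives the zero transform.
\end{example}

\end{document}
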